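\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Lane--Emden solutions on convex domains of manifolds]{On the number of positive solutions of the Lane--Emden problem on convex domains of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded convex planar domain the Dirichlet problem for $-\Delta u=u^p$ has exactly one positive solution, and this solution has one critical point. We show that both statements break down on every Riemannian manifold with a negative sectional curvature at some point. In any dimension, for every subcritical $p>1$ and every $k$, there are arbitrarily small uniformly convex domains carrying at least $2^k-1$ positive solutions, one of which has at least $k$ local maxima. In hyperbolic space the same happens on domains whose principal curvatures exceed any prescribed number smaller than $1$. The proof combines a construction of convex tubes with oscillating sections and a constrained minimax argument.
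\end{abstract}

\keywords{Lane--Emden equation, uniqueness, critical points, convex domain, sectional curvature, horoconvexity}
\subjclass{35J61, 35B38, 58J05, 58J32}

\maketitle

\section{Introduction and statement of the main result}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$ and let $\Om\subset\subset M$ be a smooth domain. We study the Lane--Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p &\hbox{in }\Om,\\
u>0 &\hbox{in }\Om,\\
u=0 &\hbox{on }\partial\Om,
\end{cases}
\end{equation}
where the exponent is \emph{subcritical}: $p>1$ and $(n-2)p<n+2$. We call $\Om$ \emph{uniformly convex} if it is geodesically convex and all the principal curvatures of $\partial\Om$ are positive.

A solution of \eqref{LE} is never semi-stable, because
$$
\int_\Om\left(|\nabla u|^2-pu^{p+1}\right)=(1-p)\int_\Om u^{p+1}<0.
$$
So \eqref{LE} is the basic test for what convexity can achieve without stability. The two questions are whether the solution is unique, and whether it has a single critical point.

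\subsection{The flat case}
For general nonlinearities, Cabr\'e and Chanillo \cite{cc} proved that positive semi-stable solutions on uniformly convex planar domains have one critical point. For \eqref{LE}, uniqueness in a ball goes back to Gidas, Ni and Nirenberg \cite{gnn}. Uniqueness in all convex domains of $\R^n$ is a long-standing conjecture, see Kawohl \cite{kaw} and Dancer \cite{dan}. Dancer also showed that dumbbell-shaped domains carry many solutions.

In the plane, Lin \cite{lin} settled the case of least energy solutions. The full planar conjecture was proved very recently by Chen, Luo, Peng, Zhong and Zhou \cite{clpzz} for smooth convex domains, and by Bartolucci, Cosentino, Dutta and Thizy \cite{bcdt} for all bounded convex domains. Moreover $u^{-(p-1)/2}$ is strictly convex, so $u$ has a single critical point.

\subsection{The case of Riemannian manifolds}
Grossi and Provenzano \cite{gp} extended the theorem of \cite{cc} to uniformly convex domains of $\mathbb S^2$ of diameter less than $\pi/2$, and to horoconvex domains of $\HH^2$. For a smooth bounded domain of $\HH^n$, horoconvexity amounts to all principal curvatures being at least $1$. The geometric hypotheses were weakened in \cite{ggp}. Log-concavity of the first eigenfunction on horoconvex domains is proved in \cite{denw,zz}. All these results concern semi-stable solutions. For \eqref{LE} on convex spherical domains, Liang and Wang \cite{lw} obtain uniqueness for $p$ close to $1$, and a single critical point along the corresponding component of solutions.

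The known obstructions in negative curvature mostly concern eigenfunctions. Shih \cite{shih} found a convex domain of $\HH^2$ whose first eigenfunction has a non-convex level set. The fundamental gap of convex domains of $\HH^n$ of given diameter can be arbitrarily small \cite{bcnsww}. Khan and Nguyen \cite{kn} showed that one negative sectional curvature is enough to rule out a scale-invariant lower bound for the gap.

\subsection{Statement of the main result}
We prove that one negative sectional curvature also destroys both conclusions of \cite{bcdt,clpzz}, in every dimension and for every subcritical exponent.

\begin{thm}\label{main}
Let $n\ge2$, let $p$ be subcritical and let $k\ge1$ be an integer.
\begin{enumerate}[i)]
\item Assume that some $2$-plane at a point $o\in M$ has negative sectional curvature. Then every neighborhood of $o$ contains a smooth uniformly convex domain $\Om$ on which \eqref{LE} has at least $2^k-1$ solutions.
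\item Let $M=\HH^n$ and $0<\kappa<1$. Then there is a bounded smooth convex domain $\Om$, with all principal curvatures larger than $\kappa$, on which \eqref{LE} has at least $2^k-1$ solutions.
\end{enumerate}
In both cases one of the solutions has a superlevel set with at least $k$ connected components. In particular it has at least $k$ local maxima.
\end{thm}

\begin{cor}\label{cor}
Fix a subcritical $p$. Suppose that every point of $M$ has a neighborhood $U$ such that the number of solutions of \eqref{LE} is bounded as $\Om$ ranges over the smooth uniformly convex subdomains of $U$. Then $M$ has non-negative sectional curvature.
\end{cor}

\begin{rem}
Some comments on the scope of the result are in order.
\begin{itemize}
\item In $i)$ the other sectional curvatures are arbitrary. For instance, $M$ may have positive Ricci curvature.
\item After rescaling to unit diameter, the metric on the domains in $i)$ is as close to the flat one as we wish. So the planar uniqueness theorem does not survive small perturbations of the metric uniformly in the domain.
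\item By $ii)$, no constant lower bound on the boundary curvature that is weaker than horoconvexity can give uniqueness in $\HH^n$, either of the solution or of its critical point.
\item Theorem \ref{main} settles only the negative side of the problem. We do not prove uniqueness on horoconvex domains, on convex spherical domains, or on convex domains of $\R^n$ with $n\ge3$. Nor do we decide whether semi-stability can be dropped from the theorem of \cite{gp}.
\end{itemize}
\end{rem}

\subsection{Strategy of the proof}
The domains are tubes around a geodesic whose section $\omega_s$ varies slowly. A peak placed at position $s$ sees the straight cylinder over $\omega_s$, and its energy is governed by the Sobolev constant $S(s)$ of that cylinder. Two things must be shown.
\begin{enumerate}[1)]
\item \emph{Each non-empty set of wells of $S$ carries a solution.} We fix the mass in each chosen well, maximize the energy over the amplitudes of the peaks, and minimize over everything else. Neither uniqueness nor non-degeneracy of a limiting profile is needed.
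\item \emph{A convex tube can have many wells.} In a negatively curved direction the width is allowed to oscillate a little. In the other directions convexity forces the section to shrink towards the ends, possibly by a much larger amount. We make the section so elongated in those directions that $S$ hardly depends on them.
\end{enumerate}
Step $1)$ belongs to the tradition of variational constructions of multi-peak solutions, see del Pino and Felmer \cite{df}, and it uses limiting measures as in Lions \cite{lions}. The use of thin convex domains along a geodesic in $2)$ comes from \cite{bcnsww,kn,shih}.

Section \ref{pre} contains the preliminary material and Section \ref{proof} the proof of Theorem \ref{main}. In Appendix \ref{flat} we use step $1)$ to derive a necessary condition for the Euclidean conjecture.

\section{Preliminaries and known facts}\label{pre}

We set $q=p+1$ and $\gamma=\frac nq-\frac{n-2}2$. Subcriticality gives $q>2$, $\gamma>0$ and $\frac q{p-1}>\frac n2$.

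\subsection{Sobolev constants of cylinders}
Let $B\subset\R^{n-1}$ be a ball centered at the origin. Let $g_0$ be a smooth metric on $\R\times\overline B$, with coordinates $(\tau,z)$, which is invariant under translations in $\tau$. A \emph{section} is an open convex set $\omega$ with $0\in\omega\subset\subset B$. We define
$$
S(\omega)=\inf\left\{\frac{\int|\nabla v|^2}{\left(\int|v|^q\right)^{2/q}}:\ 0\ne v\in C_c^\infty(\R\times\omega)\right\},
$$
where gradients and integrals refer to $g_0$. When $g_0$ is Euclidean, the choice of $B$ plays no role.

\begin{lem}\label{Sprop}
The function $S$ is positive, non-increasing under inclusion, and continuous with respect to the Hausdorff distance. If $\overline\omega\subset\omega'$, then $S(\omega')<S(\omega)$. If $g_0$ is Euclidean, then $S(\lambda\omega)=\lambda^{-2\gamma}S(\omega)$.
\end{lem}

\begin{proof}
Positivity follows from the Poincar\'e inequality in $z$ and the Sobolev embedding. Monotonicity and scaling are immediate. The map $(\tau,z)\mapsto(\tau,\lambda z)$ has bi-Lipschitz constant tending to $1$ as $\lambda\to1$, so $S(\lambda\omega)\to S(\omega)$. Sections close to $\omega$ lie between $(1-\delta)\omega$ and $(1+\delta)\omega$, and continuity follows.

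For the strict inequality we first check that $S(\omega)$ is attained. Summing the Sobolev inequalities on the sets $Q_i=(i,i+1)\times B$ gives
$$
\int|v|^q\le C\sup_{i\in\mathbb Z}\|v\|_{L^q(Q_i)}^{q-2}\int|\nabla v|^2 .
$$
Hence a normalized minimizing sequence has, after translations, a non-zero weak limit. By the Brezis--Lieb lemma \cite{bl} and the strict subadditivity of $t\mapsto t^{2/q}$, this limit is a minimizer. We may take it non-negative. If $S(\omega')=S(\omega)$, its extension by zero is a minimizer on $\R\times\omega'$. It is then superharmonic there and vanishes on an open set, against the strong maximum principle.
\end{proof}

\subsection{Fermi coordinates and convexity}
Consider a unit speed geodesic with tangent $T$, and a parallel orthonormal frame of its normal bundle. Let $(s,y)\in\R\times\R^{n-1}$ be the associated Fermi coordinates. Let $R(s)$ be the symmetric matrix of the Jacobi operator, so that for $|y|=1$ the number $R(s)y\cdot y$ is the sectional curvature of the plane spanned by $T$ and $y$. Then
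\begin{equation}\label{fermi}
g_{ss}=1-R(s)y\cdot y+O(|y|^3),\qquad g_{si}=O(|y|^2),\qquad g_{ij}=\delta_{ij}+O(|y|^2),
\end{equation}
see \cite{gray}. Consequently all Christoffel symbols are $O(|y|)$, and
\begin{equation}\label{chris}
\Gamma^i_{ss}=(R(s)y)_i+O(|y|^2).
\end{equation}

We shall check convexity by means of the following standard criterion.

\begin{lem}\label{convex}
Let $\Om=\{\Psi<1\}$ be connected and relatively compact in a strongly convex geodesic ball, with $\Psi$ smooth near $\overline\Om$. Assume that $\nabla\Psi\ne0$ and $\nabla^2\Psi>0$ on $\partial\Om$. Then $\Om$ is smooth and uniformly convex.
\end{lem}

\begin{proof}
The second fundamental form of $\partial\Om$ is the restriction of $\nabla^2\Psi/|\nabla\Psi|$, so it is positive. A geodesic segment in $\overline\Om$ with endpoints in $\Om$ cannot touch $\partial\Om$: along it, $\Psi$ would have an interior maximum with positive second derivative. So the set of pairs in $\Om\times\Om$ whose minimizing segment lies in $\Om$ is closed. It is also open and non-empty, hence it is all of $\Om\times\Om$.
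\end{proof}

\subsection{Two analytic tools}
The first is the De Giorgi--Moser estimate \cite[Theorem 4.1]{hl}. Let $w\ge0$ be a weak subsolution of $-\Delta w\le Vw$ in a coordinate ball $B_{2r}$, with $V\in L^m$ and $m>n/2$. Then
\begin{equation}\label{moser}
\sup_{B_r}w\le C\|w\|_{L^2(B_{2r})}.
\end{equation}
The constant depends only on $n$, $m$, $r$, a bound for $\|V\|_{L^m}$ and the ellipticity constants of the metric.

The second is Danskin's formula \cite{dans}. Let $Q$ be compact, and let $\Phi(\lambda,t)$ and $\partial_\lambda\Phi(\lambda,t)$ be continuous on $(-1,1)\times Q$. If $\Phi(0,\cdot)$ has a unique maximum point $t_0$, then
\begin{equation}\label{danskin}
\frac d{d\lambda}\Big|_{\lambda=0}\max_{t\in Q}\Phi(\lambda,t)=\partial_\lambda\Phi(0,t_0).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Slowly varying tubes}
Fix $B$ and $g_0$ as above, a concentric ball $B'\subset\subset B$, a number $\ell>0$ and an open interval $I\subset(-\ell,\ell)$.

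\begin{defn}\label{tube}
A \emph{slowly varying tube} is a family of connected open sets $D_\eps\subset(-\ell/\eps,\ell/\eps)\times B'$ and of smooth metrics $g_\eps$ on $[-\ell/\eps,\ell/\eps]\times\overline B$ with the following properties.
\begin{enumerate}[a)]
\item $\sup|g_\eps-g_0|\to0$ as $\eps\to0$.
\item There is a continuous family of sections $\omega_s$, $s\in I$, such that for every $\delta>0$ and all small $\eps$
$$
(1-\delta)\omega_{s}\subset\{z:(s/\eps,z)\in D_\eps\}\subset(1+\delta)\omega_{s}\qquad\hbox{for all }s\in I .
$$
\end{enumerate}
We write $s=\eps\tau$ and $S(s)=S(\omega_s)$. The tube has $k$ \emph{wells} if there are points $s_0<s_1<\dots<s_k$ in $I$ such that
\begin{equation}\label{wells}
c_j:=\min_{[s_{j-1},s_j]}S<\min\{S(s_{j-1}),S(s_j)\},\qquad j=1,\dots,k .
\end{equation}
\end{defn}

\begin{prop}\label{multi}
Suppose that a slowly varying tube has $k$ wells. For small $\eps$, problem \eqref{LE} on $(D_\eps,g_\eps)$ has at least $2^k-1$ solutions in $H^1_0(D_\eps)$. One of them has a superlevel set with at least $k$ components.
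\end{prop}

The proof occupies the next three subsections. Gradients and integrals on $D_\eps$ refer to $g_\eps$. The Poincar\'e inequality holds on $D_\eps$ with a constant independent of $\eps$.

\subsection{The limiting measures}
Let $v_\eps\in H^1_0(D_\eps)$ have bounded Dirichlet integrals. Let $\mu_\eps$ and $\nu_\eps$ be the images of $|\nabla v_\eps|^2\,d\mathrm{vol}$ and $(v_\eps)_+^q\,d\mathrm{vol}$ under the map $s=\eps\tau$. Along a subsequence they converge weakly to finite measures $\mu$ and $\nu$ on $[-\ell,\ell]$.

\begin{lem}\label{measures}
For every Borel set $F$ we have $\mu(F)\ge S(B')\,\nu(F)^{2/q}$. If $F\subset I$ is non-empty, then
$$
\mu(F)\ge\Big(\inf_FS\Big)\,\nu(F)^{2/q}.
$$
\end{lem}

\begin{proof}
For $\phi\in C^\infty(\R)$, the Poincar\'e inequality gives
$$
\int|\nabla(\phi(\eps\tau)v_\eps)|^2=\int\phi^2\,d\mu_\eps+O(\eps).
$$
Applying the definition of $S(B')$ to $\phi(\eps\tau)v_\eps$ and using a), we get
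$$
\int\phi^2\,d\mu\ge S(B')\Big(\int|\phi|^q\,d\nu\Big)^{2/q}.
$$
Letting $\phi$ decrease to the indicator of a compact set proves the first claim for compact sets. Inner regularity extends it to Borel sets.

Now fix $\delta>0$. By b) and Lemma \ref{Sprop}, each $\bar s\in I$ has a neighborhood $U$ over which, for small $\eps$, all slices of $D_\eps$ lie in one section with Sobolev constant at least $S(\bar s)-\delta$. The argument above then applies to Borel subsets of $U$, with the constant $S(\bar s)-\delta$. Cover a compact subset of $F$ by finitely many such neighborhoods with $\bar s\in F$, and split it accordingly into disjoint Borel pieces. Summing over the pieces and using the subadditivity of $t\mapsto t^{2/q}$ gives the second claim, once $\delta\to0$.
\end{proof}

\subsection{A constrained minimax problem}
Fix a non-empty set $\mathcal P\subset\{1,\dots,k\}$. In this subsection the index $j$ ranges over $\mathcal P$.

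By \eqref{wells} we can choose $0<\sigma\le S(B')$ and compact intervals $J_j\subset(s_{j-1},s_j)$ such that $S\ge c_j+\sigma$ on $[s_{j-1},s_j]\setminus\mathrm{int}\,J_j$. Choose $\zeta_j\in C_c^\infty((s_{j-1},s_j))$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $J_j$. We also regard $\zeta_j$ as the function $\zeta_j(\eps\tau)$ on $D_\eps$. Set
$$
m_j=c_j^{q/(q-2)},\qquad E=\Big(\frac12-\frac1q\Big)\sum_jm_j ,
$$
so that $c_jm_j^{2/q}=m_j$. Finally fix $\eta>0$ with
\begin{equation}\label{eta}
\eta^{1-2/q}\le q\sigma/4 .
\end{equation}

For $v\in H^1_0(D_\eps)$ and $t\in Q=[-1,1]^{\mathcal P}$ we write $t\cdot\zeta=\sum_jt_j\zeta_j$ and define
$$
\mathcal E(v)=\frac12\int|\nabla v|^2-\frac1q\int v_+^q,\qquad
\mathcal J(v)=\max_{t\in Q}\mathcal E(e^{t\cdot\zeta}v).
$$
We minimize $\mathcal J$ on
$$
\mathcal A_\eps=\Big\{v\in H^1_0(D_\eps):\ \int\zeta_jv_+^q=m_j\ \hbox{ for all }j,\quad\int\Big(1-\sum_j\zeta_j\Big)v_+^q\le\eta\Big\}.
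$$
For small $\eps$ this set is non-empty, and it is sequentially weakly closed by Rellich's theorem. The functional $\mathcal J$ is a supremum of sequentially weakly lower semicontinuous functionals. On $\mathcal A_\eps$ it satisfies $\mathcal J(v)\ge\mathcal E(v)\ge\frac12\int|\nabla v|^2-C$, with $C$ independent of $\eps$. So there is a minimizer $v_\eps$.

\begin{lem}\label{conc}
The Dirichlet integrals of $v_\eps$ are bounded. Any pair of limiting measures $\mu,\nu$ is concentrated on $\bigcup_jJ_j$, and $\mu(J_j)=\nu(J_j)=m_j$.
\end{lem}

\begin{proof}
The minimum $c_j$ is attained at an interior point $\bar s_j$ of $J_j$. Take a non-negative almost optimal function in $C_c^\infty(\R\times(1-\delta)\omega_{\bar s_j})$ and translate it by $\bar s_j/\eps$. For small $\eps$ it is supported in $D_\eps\cap\{s\in J_j\}$. A diagonal argument gives functions $\phi_{j,\eps}\ge0$ supported there, with
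$$
\int\phi_{j,\eps}^q=m_j,\qquad\int|\nabla\phi_{j,\eps}|^2\le m_j+o(1).
$$
Their sum belongs to $\mathcal A_\eps$. The function $\frac12e^{2t}-\frac1qe^{qt}$ is largest at $t=0$, so
$$
\mathcal E(v_\eps)\le\mathcal J(v_\eps)\le E+o(1).
$$
This bounds the Dirichlet integrals. Writing $|\mu|,|\nu|$ for the total masses, we obtain
\begin{equation}\label{upper}
\frac12|\mu|-\frac1q|\nu|\le E .
\end{equation}

Let $F_j=\mathrm{supp}\,\zeta_j\setminus J_j$, and let $F_0$ be the complement of $\bigcup_j\mathrm{supp}\,\zeta_j$. Put $a_j=\nu(J_j)$, $b_j=\nu(F_j)$ and $b_0=\nu(F_0)$. The constraints pass to the limit. Hence $b_0\le\eta$, and
$$
0\le a_j+b_j-m_j=\int_{F_j}(1-\zeta_j)\,d\nu\le\min\{b_j,\eta\}\le\eta^{1-2/q}b_j^{2/q}.
$$
With $X=b_0^{2/q}+\sum_jb_j^{2/q}$, condition \eqref{eta} gives
$$
|\nu|\le\sum_jm_j+\frac{q\sigma}4X .
$$
On the other hand, Lemma \ref{measures} gives $\mu(F_0)\ge\sigma b_0^{2/q}$ and
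$$
\mu(J_j)+\mu(F_j)\ge c_j\big(a_j^{2/q}+b_j^{2/q}\big)+\sigma b_j^{2/q}\ge m_j+\sigma b_j^{2/q}.
$$
So $|\mu|\ge\sum_jm_j+\sigma X$. Inserting both bounds in \eqref{upper} we find $E+\frac\sigma4X\le E$, that is, $X=0$.

Therefore $\nu$ is concentrated on $\bigcup_jJ_j$ and $a_j=m_j$. Now \eqref{upper} reads $|\mu|\le\sum_jm_j$, while $\mu(J_j)\ge m_j$ by Lemma \ref{measures}. This proves the statement for $\mu$.
\end{proof}

\subsection{The minimizers give solutions}

\begin{lem}\label{solution}
For small $\eps$ the function $t\mapsto\mathcal E(e^{t\cdot\zeta}v_\eps)$ has a unique maximum point $t_\eps$ in $Q$, and $t_\eps\to0$. The function $w_\eps=e^{t_\eps\cdot\zeta}v_\eps$ solves \eqref{LE} on $(D_\eps,g_\eps)$.
\end{lem}

\begin{proof}
We have
$$
\mathcal E(e^{t\cdot\zeta}v_\eps)=\frac12\int e^{2t\cdot\zeta}\,|\nabla v_\eps+v_\eps\nabla(t\cdot\zeta)|^2-\frac1q\int e^{qt\cdot\zeta}(v_\eps)_+^q ,
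$$
and $|\nabla\zeta_j|=O(\eps)$. By Lemma \ref{conc} this converges in $C^2(Q)$ to
$$
\sum_{j\in\mathcal P}m_j\Big(\frac{e^{2t_j}}2-\frac{e^{qt_j}}q\Big).
$$
The limit has its only maximum at $t=0$, where its Hessian $\mathrm{diag}((2-q)m_j)$ is negative definite. The first assertion follows.

Consider the linear functional $\Lambda(\phi)=\mathcal E'(w_\eps)[e^{t_\eps\cdot\zeta}\phi]$ on $H^1_0(D_\eps)$. Since $t_\eps$ is an interior maximum point,
\begin{equation}\label{normal}
\Lambda(\zeta_jv_\eps)=0\qquad\hbox{for all }j\in\mathcal P .
\end{equation}
The constraints $N_i(v)=\int\zeta_iv_+^q$ are of class $C^1$. The matrix
$$
N_i'(v_\eps)[\zeta_jv_\eps]=q\,\delta_{ij}\int\zeta_j^2(v_\eps)_+^q
$$
is invertible. So near $v_\eps$ the equations $N_j=m_j$ define a $C^1$ manifold, and the functions $\zeta_jv_\eps$ span a complement of its tangent space. By Lemma \ref{conc}, the remaining constraint in $\mathcal A_\eps$ holds with strict inequality at $v_\eps$.

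Let $\phi$ be a tangent vector, and take a $C^1$ curve in the manifold through $v_\eps$ with velocity $\phi$. Along it $\mathcal J$ has a local minimum at $v_\eps$, and \eqref{danskin} gives $\Lambda(\phi)=0$. Together with \eqref{normal} this shows that $\Lambda=0$.

Multiplication by $e^{t_\eps\cdot\zeta}$ is an isomorphism of $H^1_0(D_\eps)$. Hence $\mathcal E'(w_\eps)=0$, that is, $-\Delta w_\eps=(w_\eps)_+^p$. Since $w_\eps\ne0$ and $D_\eps$ is connected, elliptic regularity and the maximum principle give $w_\eps>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Each non-empty $\mathcal P$ gives a solution $w_\eps$. By Lemmas \ref{conc} and \ref{solution}, the integral of $w_\eps^q$ over the slab $\{s_{j-1}<s<s_j\}$ tends to $m_j$ if $j\in\mathcal P$ and to $0$ otherwise. So the $2^k-1$ solutions are distinct for small $\eps$.

Take $\mathcal P=\{1,\dots,k\}$. On each slab we have $\int w_\eps^q\le(\sup w_\eps)^{q-2}\int w_\eps^2$, and $\int w_\eps^2$ is bounded. Hence the supremum of $w_\eps$ on each slab exceeds a constant $c>0$ independent of $\eps$.

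The extension of $w_\eps$ by zero is a weak subsolution of $-\Delta w\le Vw$, where $V=w_\eps^{p-1}$ is bounded in $L^{q/(p-1)}$. Each $s_j$ has a neighborhood disjoint from $\bigcup_iJ_i$, so $\int w_\eps^q\to0$ on $\{|\tau-s_j/\eps|<1\}$. By \eqref{moser}, $w_\eps\to0$ uniformly on the slices $\{s=s_j\}$. For small $\eps$ the set $\{w_\eps>c\}$ therefore meets all $k$ slabs and avoids the slices between them.
\end{proof}

If $D_\eps$ is smooth, then $w_\eps$ is continuous up to the boundary and vanishes there. Each component of $\{w_\eps>c\}$ then contains a local maximum. It remains to build convex tubes with $k$ wells.

\subsection{Convex tubes near a negatively curved plane}
We prove $i)$. By assumption there is a unit vector $T$ at $o$ whose Jacobi operator has a negative eigenvalue $-K$. Take Fermi coordinates along the geodesic in direction $T$, with $R(0)e_1=-Ke_1$. Write $z=(z_1,z')\in\R\times\R^{n-2}$, and put
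$$
C_0=\|R(0)\|+1,\qquad h_0=\frac K{(2\pi k)^2},\qquad h(t)=h_0\cos(2\pi kt).
$$
When $n=2$ the variable $z'$ is absent and the function $\Sigma$ below is constant. We choose three parameters $a$, $L$, $\eps$, in this order.

\medskip
\emph{Step 1: the aspect ratio.} For the Euclidean metric $g_0$, let
$$
\Sigma(a)=\log S\big(\{z_1^2+e^a|z'|^2<1\}\big),\qquad a\in\R .
$$
This function is non-decreasing. It is bounded below, because functions supported in $\{|z_1|<1\}$ satisfy $\|v\|_q\le C\|v\|_{H^1(\R^n)}\le C'\|\nabla v\|_2$. So $\Sigma$ is differentiable almost everywhere and $\Sigma'$ is integrable on $(-\infty,0)$. We can therefore fix a point $a$ of differentiability at which $\beta=\Sigma'(a)\ge0$ is so small that
\begin{equation}\label{beta}
\beta C_0<2(\gamma-\beta)h_0 .
\end{equation}
Set $A=e^a$.

\medskip
\emph{Step 2: the wells.} For small $L>0$ let $\chi(s)=L^2h(s/L)$. Then $\chi=O(L^2)$, $\chi'=O(L)$ and $|\chi''|\le K$. Let $\theta$ be a smooth even convex function that vanishes on $[-2L,2L]$, has $\theta''>0$ elsewhere, and satisfies $\theta(3L)>1$. For $|s|\le3L$ define
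$$
\Psi(s,z)=(1+\chi(s))z_1^2+A(1+C_0s^2)|z'|^2+\theta(s).
$$
For $s\in I=(-2L,2L)$ let $\omega_s=\{\Psi(s,\cdot)<1\}$. By the scaling in Lemma \ref{Sprop},
$$
\log S(s)=\gamma\log(1+\chi(s))+\Sigma\Big(a+\log\frac{1+C_0s^2}{1+\chi(s)}\Big).
$$
As $L\to0$ we deduce, uniformly for $t\in[0,1]$,
$$
\frac{\log S(Lt)-\Sigma(a)}{L^2}\longrightarrow(\gamma-\beta)h(t)+\beta C_0t^2 .
$$
At $t=j/k$ the limit is at least $(\gamma-\beta)h_0$. At $t=(j-\frac12)/k$ it is at most $-(\gamma-\beta)h_0+\beta C_0$. By \eqref{beta}, condition \eqref{wells} holds with $s_j=jL/k$ for all small $L$.

\medskip
\emph{Step 3: convexity.} Let $\Psi_\eps(s,y)=\Psi(s,y/\eps)$ and $\Om_\eps=\{|s|<3L,\ \Psi_\eps<1\}$. This set is connected, since its slices are ellipsoids centered on a segment of the axis. At the point $(s,\eps z)$ consider the vector $Y=\xi\partial_s+\eps\,v\cdot\partial_y$, where $(\xi,v)\in\R\times\R^{n-1}$. By \eqref{chris}, for fixed $L$ and bounded $z$,
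\begin{equation}\label{hess}
\nabla^2\Psi_\eps(Y,Y)=\mathcal H(\xi,v)+O(\eps)(\xi^2+|v|^2),
\end{equation}
where
$$
\mathcal H(\xi,v)=D^2\Psi\big((\xi,v),(\xi,v)\big)-\xi^2\,R(s)z\cdot\nabla_z\Psi .
$$
We compute
\begin{align*}
D^2\Psi\big((\xi,v),(\xi,v)\big)={}&2(1+\chi)v_1^2+2A(1+C_0s^2)|v'|^2+4\chi'\xi z_1v_1+8AC_0s\,\xi\,z'\cdot v'\\
&+\xi^2\big(\chi''z_1^2+2AC_0|z'|^2+\theta''\big).
\end{align*}
Since $e_1$ is an eigenvector of the symmetric matrix $R(0)$,
$$
R(s)z\cdot\nabla_z\Psi\le-2Kz_1^2+2A\|R(0)\|\,|z'|^2+C_1L|z|^2 .
$$
Using $\chi''\ge-K$ we arrive at
$$
\mathcal H(\xi,v)\ge2v_1^2+2A|v'|^2+\xi^2\big(Kz_1^2+2A|z'|^2+\theta''\big)-C_2L\big(|v|^2+\xi^2|z|^2\big).
$$
The constants $C_1,C_2$ do not depend on $L$. We now fix $L$ so small that Step 2 applies and
$$
\mathcal H(\xi,v)\ge c\big(|v|^2+\xi^2|z|^2\big)+\theta''\xi^2\qquad\hbox{for some }c>0 .
$$
We also require the ball of radius $4L$ about $o$ to be strongly convex and to lie in the given neighborhood of $o$.

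At each point of the compact set $\{\Psi=1\}$, either $z\ne0$, or $\theta=1$ and hence $\theta'\ne0$ and $\theta''>0$. In both cases $d\Psi\ne0$ and $\mathcal H$ is positive definite. By \eqref{hess} and Lemma \ref{convex}, $\Om_\eps$ is smooth and uniformly convex for small $\eps$.

\medskip
\emph{Step 4: conclusion.} Use the coordinates $(\tau,z)=(s/\eps,y/\eps)$ and the metric $g_\eps=\eps^{-2}g$. By \eqref{fermi}, $g_\eps$ converges uniformly to the Euclidean metric for bounded $z$. So $\Om_\eps$ becomes a slowly varying tube with sections $\omega_s$, and it has $k$ wells. If $w$ solves \eqref{LE} for $g_\eps$, then $\eps^{-2/(p-1)}w$ solves \eqref{LE} for $g$. Proposition \ref{multi} gives $i)$, together with the statement on the maxima.

\subsection{Alm horoconvex tubes and end of the proof}
We prove $ii)$. In Fermi coordinates $(\tau,z)$ about a geodesic of $\HH^n$, with $r=|z|$, the metric is
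$$
g_0=\cosh^2r\,d\tau^2+dr^2+\sinh^2r\,g_{\mathbb S^{n-2}} .
$$
The distance $\rho$ from the origin satisfies $\cosh\rho=\cosh r\cosh\tau$ and $\nabla^2\cosh\rho=(\cosh\rho)\,g_0$. The Hessian of $\cosh r$ has the eigenvalue $\cosh r-1/\cosh r$ in the direction $\partial_\tau$, and $\cosh r$ in the orthogonal directions. Thus
$$
\nabla^2\cosh r\ge(\cosh r-1)\,g_0 .
$$

Fix $\delta>0$ with $1-3\delta>\kappa$. Let $\alpha(s)=\delta(2+\cos2\pi ks)$ and define
$$
\Psi_\eps=\alpha(\eps\tau)\cosh r+\frac{\cosh\rho}{\cosh(3/\eps)},\qquad\Om_\eps=\{\Psi_\eps<1\}.
$$
On $\overline{\Om_\eps}$ we have $|\tau|<3/\eps$ and $\cosh r\le1/\delta$.

Clearly $\partial_r\Psi_\eps>0$ for $r>0$. At a point of the axis where $\Psi_\eps=1$ we have $\cosh\tau\ge(1-3\delta)\cosh(3/\eps)$, so $\tau\,\partial_\tau\Psi_\eps>0$ there when $\eps$ is small. Hence $\nabla\Psi_\eps\ne0$ on $\partial\Om_\eps$. Moreover $\Om_\eps$ meets the axis in an interval, so it is connected.

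The first two covariant derivatives of $\alpha(\eps\tau)$ are $O(\eps)$ on $\{\cosh r\le1/\delta\}$. On $\partial\Om_\eps$ we therefore have
$$
\nabla^2\Psi_\eps\ge\big(\Psi_\eps-\alpha-C\eps\big)g_0\ge(1-3\delta-C\eps)\,g_0,\qquad
|\nabla\Psi_\eps|\le\Psi_\eps+C\eps=1+C\eps .
$$
For small $\eps$ all principal curvatures exceed $\kappa$, and $\Om_\eps$ is convex by Lemma \ref{convex}.

On $\{|\eps\tau|\le2,\ \cosh r\le1/\delta\}$ the second term of $\Psi_\eps$ tends to zero uniformly. So $(\Om_\eps,g_0)$ is a slowly varying tube with $I=(-2,2)$ and sections
$$
\omega_s=\{\cosh r<1/\alpha(s)\}.
$$
These are smallest at $s_j=j/k$ and largest halfway between consecutive $s_j$. The strict monotonicity in Lemma \ref{Sprop} gives \eqref{wells}. Proposition \ref{multi} now completes the proof of Theorem \ref{main}. Corollary \ref{cor} is an immediate consequence of $i)$. \qed

\appendix

\section{On the uniqueness conjecture in Euclidean space}\label{flat}

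Proposition \ref{multi} also applies in $\R^n$. There it shows that the uniqueness conjecture implies an inequality of Brunn--Minkowski type.

\begin{prop}
Let $p$ be subcritical. Suppose that \eqref{LE} has only one solution in $H^1_0(\Om)$ for every bounded convex domain $\Om\subset\R^n$. Then $\omega\mapsto S(\omega)^{-1/(2\gamma)}$ is concave with respect to Minkowski addition of bounded convex open subsets of $\R^{n-1}$.
\end{prop}

\begin{proof}
The function in question is positive, translation invariant and homogeneous of degree one. If it is not concave, we can dilate and translate to find sections $\omega^0,\omega^1$ and $\bar s\in(0,1)$ such that the sets $\omega^s=(1-s)\omega^0+s\omega^1$ satisfy
$$
S(\omega^0)=S(\omega^1)<S(\omega^{\bar s}).
$$
By continuity there are $0<s_-<\bar s<s_+<1$ with $S(\omega^{s_\pm})<S(\omega^{\bar s})$. For $s\in(0,1)$ let
$$
\omega_s=\omega^s\cap\{|z|<N\min(s,1-s)\},
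$$
with $N$ so large that $\omega_s=\omega^s$ on $[s_-,s_+]$. The set $\{(\tau,z):0<\eps\tau<1,\ z\in\omega_{\eps\tau}\}$ is convex. Since $S(\omega_s)\to\infty$ as $s\to0$ and as $s\to1$, it is a slowly varying tube with two wells. By Proposition \ref{multi} it carries three solutions for small $\eps$, a contradiction.
\end{proof}

The constructions of Section \ref{proof} stop just short of the classes of domains considered in \cite{gp}. This suggests the following problem.

\begin{conj}
Let $\Om$ be a smooth uniformly convex domain of $\mathbb S^n$, or a bounded smooth horoconvex domain of $\HH^n$. Does \eqref{LE} have exactly one solution for every subcritical $p$?
\end{conj}

\end{document}
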